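# CoVaR and marginal expected shortfall are not elicitable at any finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expected shortfall is not elicitable, but it becomes elicitable when Value-at-Risk is reported with it. We prove that no finite list of auxiliary reports does the same for the systemic risk measures CoVaR, CoES and marginal expected shortfall. The result covers identifiable reports, continuous reports, lower semicontinuous losses and convex losses. In particular, a functional identified by two moment equations can have infinite elicitation complexity. The proof rests on a rigidity theorem for convex functions. The same theorem shows that the instrumental-variables coefficient in $\mathbb R^d$ needs exactly $d(d+1)/2$ reports on a natural class of laws. It also proves the conjecture of Lambert, Pennock and Shoham that kurtosis needs four continuous reports.

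## 1. Introduction

### 1.1 The problem

Let $\mathcal P$ be a convex class of probability measures and let $\Gamma$ be a functional on $\mathcal P$. A *loss of dimension $k$* is a real function $L(a,y)$ of a report $a\in\mathcal A\subseteq\mathbb R^k$ and one observation $y$, integrable in $y$ under every $P\in\mathcal P$. Write $\bar L(a,P)$ for its expectation.

The loss *indirectly elicits* $\Gamma$ if each $\bar L(\cdot,P)$ attains its minimum and there is a map $\psi$ with $\psi(a)=\Gamma(P)$ for every $P$ and every minimizer $a$. No regularity is required of $\psi$.

Some restriction is needed, since otherwise one real number can encode a whole distribution [FK21]. We call $L$ *admissible* if **at least one** of the following holds. In the first three, the minimizer is required to be unique and is denoted by $T(P)$.

* **(I) Identifiable report.** There is an integrable $\mathbb R^k$-valued function $V(a,y)$ such that $\bar V(a,P)=0\iff T(P)=a$, for all $a\in T(\mathcal P)$ and $P\in\mathcal P$.
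* **(C) Continuous report.** For all $P_0,\dots,P_N\in\mathcal P$, the report $T(\sum w_iP_i)$ is continuous in the positive mixture weights $w$.
* **(S) Semicontinuous loss.** The set $\mathcal A$ is $\sigma$-compact, for example open or closed, and each $\bar L(\cdot,P)$ is lower semicontinuous.
* **(V) Convex loss.** The set $\mathcal A$ and each function $\bar L(\cdot,P)$ are convex. Minimizers need not be unique.

The *elicitation complexity* $\operatorname{elic}(\Gamma)$ is the least dimension of an admissible loss that indirectly elicits $\Gamma$. It is $\infty$ if there is no such loss. A lower bound on $\operatorname{elic}$ holds for each of the four classes separately.

Our main targets are the standard measures of systemic risk [AB16, APPR17], defined as in [FH24]. Fix $\alpha,\beta\in(0,1)$. For a pair of losses $(X,Y)$, let $v=\mathrm{VaR}_\beta(X)$ be the $\beta$-quantile of $X$, and let $H$ be the law of $Y$ given $X\ge v$. Then

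$$
\mathrm{CoVaR}=H^{-1}(\alpha),\qquad
\mathrm{CoES}=\frac1{1-\alpha}\int_\alpha^1H^{-1}(\gamma)\,d\gamma,\qquad
\mathrm{MES}=\int_0^1H^{-1}(\gamma)\,d\gamma .
$$

Here $H^{-1}$ is the quantile function, and MES stands for marginal expected shortfall.

### 1.2 Best previous results

Fissler and Ziegel [FZ16] proved that expected shortfall is jointly elicitable with VaR. Fissler and Hoga [FH24] proved that (VaR, CoVaR), (VaR, MES) and (VaR, CoVaR, CoES) are identifiable but not elicitable, and introduced lexicographic scores as a substitute. Their result excludes these particular vectors. It leaves open whether other or longer reports admit an ordinary real-valued score.

Infinite complexity is known for some other functionals, including entropies [FK21] and the mode [DF20]. Those arguments, and the bounds for convex losses in [FFW21], limit the size of flat subsets of a single level set. They cannot give a bound larger than the number of identification equations, which is two for CoVaR and MES.

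The strongest result beyond this barrier is due to Jia [J26]. The $n$th central moment is identified by two equations, but has complexity exactly $n$ in class (I). Jia also treats standardized moments, $C^1$ losses with $C^1$ reports, and definable losses. This gap is unbounded in $n$, but finite for each functional.

Jia explicitly leaves aside non-unique minimizers. Jia also leaves aside the continuous-report problem of Lambert, Pennock and Shoham [LPS08], who showed that kurtosis needs three or four reports and conjectured four. Lower bounds under other regularity assumptions are also requested in [FKB16].

### 1.3 New results

Let $\mathcal G_d$ be the class of finite mixtures of normal laws on $\mathbb R^d$ with identity covariance.

**Theorem 1.**

(a) On any class $\mathcal P\supseteq\mathcal G_2$ on which they are defined,
$$\operatorname{elic}(\mathrm{CoVaR})=\operatorname{elic}(\mathrm{CoES})=\operatorname{elic}(\mathrm{MES})=\infty .$$

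(b) On any class $\mathcal P\supseteq\mathcal G_1$ on which they are defined, the mean absolute deviation $\mathbb E|Y-\mathbb EY|$ and the semivariance $\mathbb E(\mathbb EY-Y)_+^2$ have infinite elicitation complexity.

On $\mathcal G_2$, the pair (VaR, CoVaR) $=(v,c)$ is identified by the two functions
$$\mathbf 1\{x\le v\}-\beta,\qquad \mathbf 1\{x>v\}\,(\mathbf 1\{y\le c\}-\alpha).$$
To my knowledge, Theorem 1 gives the first functionals with finite identification complexity and infinite elicitation complexity.

Next consider observations $(Z,X,Y)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$. Put $A=\mathbb E[ZX^\top]$, $c=\mathbb E[ZY]$ and $M(P)=[A\mid c]$. The instrumental-variables coefficient $\theta=A^{-1}c$ is identified by the $d$ equations $\mathbb E[Z(Y-X^\top\theta)]=0$.

**Theorem 2.** Suppose that $A$ is invertible throughout $\mathcal P$ and that $M(\mathcal P)$ has nonempty interior in $\mathbb R^{d\times(d+1)}$. Then
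$$\operatorname{elic}(\theta)\ge d(d+1)/2 .$$
If $A+A^\top$ is positive definite throughout $\mathcal P$, then equality holds. It is attained by a smooth loss on $\mathbb R^{d(d+1)/2}$ that satisfies (I), (C) and (S).

The definiteness condition can always be arranged for moments near those of a given law $P_0$, by replacing $Z$ with $A(P_0)^{-1}Z$.

**Theorem 3.** Let $n\ge2$. Let $\mathcal P$ consist of laws on $\mathbb R$ with finite $n$th moments, and suppose the vectors $(\mathbb EY,\dots,\mathbb EY^n)$ affinely span $\mathbb R^n$. Then the $n$th central moment has complexity $n$. If $n=4$ and all variances are positive, kurtosis has complexity $4$.

Case (I) of Theorem 3 is Jia's, and cases (C), (S) and (V) are new. Summing the losses of separately elicitable continuous coordinates gives a loss in class (C). So Theorem 3 proves the kurtosis conjecture of [LPS08] for distributions on five or more outcomes.

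### 1.4 The method

A gap between identification and elicitation also appears in the work of Navas [N26], which builds on Osband's principle in the form of [FZ16]. A moment equation comes from a loss only if an associated one-form is closed. Closedness can be tested without knowing the loss, and it can be rigid enough to exclude every loss. Navas uses this to rule out smooth losses for barycenters of curved connections on the simplex.

In our problem the auxiliary reports and their identification functions are unknown too. We therefore work with the Bayes risk, which does not depend on how reports are labelled. After a partial Legendre transform, a symmetric semidefinite Hessian has a zero diagonal block, so its mixed block vanishes. As a result, parallel sections of the Bayes risk contain parallel flat pieces (Theorem 6).

The closest antecedent of Theorem 6 is the translation argument in [J26], which concerns identifiable reports that determine the mean. Theorem 6 holds for every convex function and for sections of every codimension. The report need not determine which section contains the distribution.

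## 2. Flat directions of the Bayes risk

Throughout, $E$ is a finite-dimensional Euclidean space and $\Omega\subseteq E$ is nonempty, open and convex. For a convex function $G:\Omega\to\mathbb R$, the *flat directions* at $x$ are
$$
F_x=\{v\in E:\ s\mapsto G(x+sv)\text{ is affine near }s=0\}.
$$

Let $\ell\le G$ be an affine function with $\ell(x)=G(x)$, and let $C=\{G=\ell\}$ be its contact set. This set is convex and relatively closed in $\Omega$. A nonnegative affine function on an interval that vanishes at an interior point is zero. Hence, for every $y\in C$,
$$
F_y=\{v:\ y\pm\varepsilon v\in C\text{ for some }\varepsilon>0\}.\tag{1}
$$
By convexity of $C$, the set $F_y$ is a linear subspace, and $C$ contains a neighbourhood of $y$ in $y+F_y$.

A *family* in $\mathcal P$ is a map $x\mapsto P_x$ from such a set $\Omega$ to $\mathcal P$ that preserves convex combinations.

**Lemma 4.** Let an admissible loss of dimension $k$ indirectly elicit $\Gamma$, and let $(P_x)_{x\in\Omega}$ be a family. Then $G(x)=-\min_a\bar L(a,P_x)$ is finite and convex, and:

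(a) If $v\in F_x$, then $\Gamma(P_{x+sv})=\Gamma(P_x)$ for all small $|s|$.

(b) There is a nonempty open convex $\Omega_0\subseteq\Omega$ on which $\dim F_x\ge\dim E-k$.

*Proof.* The functions $\ell_a(x)=-\bar L(a,P_x)$ are affine and $G=\max_a\ell_a$. So $G$ is finite and convex, hence continuous. A report $a$ is optimal at $x$ exactly when $\ell_a(x)=G(x)$. By (1), a report that is optimal at $x$ remains optimal at $x+sv$ for $v\in F_x$ and small $|s|$. This proves (a).

For (b) we treat the four classes in turn.

**(I)** Put $a=T(P_x)$. The $k$ equations $\bar V(a,P_y)=0$ are affine in $y$ and hold at $x$. On their solution set in $\Omega$ we have $G=\ell_a$. Take $\Omega_0=\Omega$.

**(C)** Suppose $\dim F_x<\dim E-k$. Choose a subspace $W$ of dimension $k+1$ with $W\cap F_x=0$. Apply the Borsuk–Ulam theorem to $w\mapsto T(P_{x+w})\in\mathbb R^k$ on a small sphere in $W$. It gives $w\ne0$ and $a$ with
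$$T(P_{x+w})=T(P_{x-w})=a .$$
The convex set $\{G=\ell_a\}$ then contains the segment $[x-w,x+w]$. So $w\in F_x$, a contradiction. Again take $\Omega_0=\Omega$.

For the remaining cases, let $\Omega_1$ be the interior of a full-dimensional simplex with vertices $x_i\in\Omega$. Let $w_i(x)>0$ be the barycentric coordinates on $\Omega_1$, and put $f_i=\bar L(\cdot,P_{x_i})$. Then $\bar L(a,P_x)=\sum_iw_i(x)f_i(a)$.

**(S)** This sum is jointly lower semicontinuous on $\mathcal A\times\Omega_1$. The graph of $x\mapsto T(P_x)$ is the set where $\bar L(a,P_x)+G(x)\le0$, so it is closed in $\mathcal A\times\Omega_1$.

Write $\mathcal A=\bigcup_j\mathcal A_j$ as a countable union of compact sets. The sets $\{x:T(P_x)\in\mathcal A_j\}$ are closed in $\Omega_1$ and cover it. By Baire's theorem, one of them contains an open ball $\Omega_0$. On that ball the report has a closed graph and values in a compact set, so it is continuous. The argument for (C) now applies on $\Omega_0$.

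**(V)** We use the subgradient argument of [FFW21, Lemma 11]. Extend each $f_i$ by $+\infty$ outside $\mathcal A$. These proper convex functions have the same domain, so the subdifferential sum rule applies [R70, Theorem 23.8].

If $a$ is optimal at $x\in\Omega_1$, there are therefore $g_i\in\partial f_i(a)\subseteq\mathbb R^k$ with $\sum_i w_i(x)g_i=0$. The same report is optimal at every $y\in\Omega_1$ that satisfies the $k$ affine equations $\sum_iw_i(y)g_i=0$. Take $\Omega_0=\Omega_1$. ∎

The next lemma is needed only for Theorem 2.

**Lemma 5.** Let $G$ be convex on $\Omega$ and let $K\subseteq E$ be a subspace. Suppose $x$ minimizes $\dim(F_x\cap K)$ over $\Omega$, and put $D=F_x\cap K$. Then $G$ is affine on all of $(x+D)\cap\Omega$.

*Proof.* Let $C$ be the contact set of an affine function supporting $G$ at $x$, and let $y\in C\cap(x+D)$. Since $C$ contains a neighbourhood of $x$ in $x+D$, we can write $x=\rho y+(1-\rho)y'$ with $y'\in C$ and $0<\rho<1$.

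If $y\pm\varepsilon v\in C$, then $x\pm\rho\varepsilon v\in C$. By (1), $F_y\cap K\subseteq D$, and minimality gives equality. So $C$ contains a neighbourhood of $y$ in $x+D$. The nonempty set $C\cap(x+D)$ is thus open and closed in the connected set $(x+D)\cap\Omega$, and the two sets coincide. ∎

## 3. Parallel sections contain parallel flats

**Theorem 6.** Let $G:\Omega\to\mathbb R$ be convex, let $K\subseteq E$ be a subspace, and put
$$m=\min_{x\in\Omega}\dim(F_x\cap K).$$
There are a point $x\in\Omega$ and a nonempty open set $N\subseteq\Omega$ such that:

1. the subspace $D=F_x\cap K$ has dimension $m$;
2. for every $y\in N$ there is $y'\in(y+K)\cap\Omega$ with $D\subseteq F_{y'}$.

*Proof.* Choose $x_1\in\Omega$ such that $E_2=F_{x_1}\cap K$ has dimension $m$. Write $K=E_1\oplus E_2$ and $E=K\oplus E_3$. If $E_1=0$, then $K\subseteq F_y$ for every $y$, and there is nothing to prove. Assume $E_1\neq0$.

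**Step 1: a partial Legendre transform.** Let $f(z)=G(x_1+z)$ on a small closed ball about $0$ in $E_1$. Because $F_{x_1}\cap E_1=0$, the function $f$ is affine on no nontrivial segment with midpoint $0$. So $(0,f(0))$ is an extreme point of its epigraph.

By Straszewicz's theorem, every extreme point of a closed convex set is a limit of exposed points [R70, Theorem 18.6]. Hence the epigraph has an exposed point $(z^*,f(z^*))$ with $z^*$ interior to the ball. A supporting hyperplane at this point is not vertical. So for some $p_0\in E_1$, the point $z^*$ is the unique maximizer of $p_0\cdot z-f(z)$.

Move the origin to $x_1+z^*$, and write points as $(z,t,u)\in E_1\oplus E_2\oplus E_3$. For a small closed ball $B_1\subset E_1$ about $0$, the function $p_0\cdot z-G(z,0,0)$ is strictly larger at $0$ than anywhere on $\partial B_1$.

By compactness and continuity, we can choose open balls $\Pi\subset E_1$ about $p_0$, and $B_2\subseteq E_2$, $B_3\subseteq E_3$ about $0$, with two properties. First, $B_1\times B_2\times B_3\subseteq\Omega$. Second, the same strict inequality holds for $p\cdot z-G(z,t,u)$ whenever $(p,t,u)\in\Pi\times B_2\times B_3$. For these $(p,t,u)$ define
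$$
\Psi(p,t,u)=\max_{z\in B_1}\,\{p\cdot z-G(z,t,u)\}.
$$

Let $\mathcal Z(p,t,u)$ be the set of maximizers. It is nonempty, compact and convex, and it lies in the interior of $B_1$. The function $\Psi$ is jointly concave in $(t,u)$, being a partial maximum of a concave function. It is convex in $p$, and by conjugate duality [R70, Theorem 23.5],
$$
\partial_p\Psi(p,t,u)=\mathcal Z(p,t,u).\tag{2}
$$

**Step 2: $\Psi$ is affine in $t$.** Let $z$ be an extreme point of $\mathcal Z(p,t,u)$, and put $y=(z,t,u)$.

Suppose $(\zeta,0,0)\in F_y$. The maximized function is then affine along $z+s\zeta$ for small $|s|$ and has a maximum at $s=0$. So it is constant there, and extremality of $z$ forces $\zeta=0$.

The projection $F_y\cap K\to E_2$ is therefore injective. Since $\dim(F_y\cap K)\ge m=\dim E_2$, it is bijective. In particular,
$$
\dim(F_{(z,t,u)}\cap K)=m\quad\text{for every extreme point }z\text{ of }\mathcal Z(p,t,u).\tag{3}
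$$

Given $\tau\in E_2$, choose $\zeta$ with $(\zeta,\tau,0)\in F_y$. For small $|s|$,
$$
\Psi(p,t+s\tau,u)\ \ge\ p\cdot(z+s\zeta)-G(z+s\zeta,t+s\tau,u).
$$
The left side is concave in $s$, the right side is affine, and they agree at $s=0$. Their difference is a nonnegative concave function with an interior zero, so it vanishes. Thus $\Psi(p,\cdot,u)$ is locally affine along every line in $B_2$, and hence affine:
$$
\Psi(p,t,u)=c(p,u)+b(p,u)\cdot t .
$$

**Step 3: $b$ does not depend on $u$.** This is where symmetry of second derivatives is used. Fix $p$. The functions $b$ and $c$ are continuous in $u$, because $\Psi$ is finite and concave in $(t,u)$.

Convolve in $u$ with a nonnegative smooth mollifier of radius $\varepsilon$. For $u$ in a slightly smaller ball, we obtain a smooth concave function $c_\varepsilon(u)+b_\varepsilon(u)\cdot t$. Its Hessian in $(t,u)$ is
$$
\begin{pmatrix}0&Db_\varepsilon\\ (Db_\varepsilon)^\top&*\end{pmatrix}.
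$$
In a symmetric semidefinite matrix, a zero diagonal entry forces its whole row to vanish. So $Db_\varepsilon=0$. Letting $\varepsilon\to0$ shows that $b(p,\cdot)$ is constant on $B_3$. Therefore
$$
\Psi(p,t,u)=c(p,u)+b(p)\cdot t.\tag{4}
$$

**Step 4: the parallel flats.** We have $b(p)\cdot t=\Psi(p,t,0)-\Psi(p,0,0)$. Each coordinate of $b$ is thus a difference of convex functions, and is differentiable almost everywhere. Fix $p\in\Pi$ at which $b$ is differentiable, and put $J=Db(p)^\top:E_2\to E_1$.

By (4), the convex functions $\Psi(\cdot,t,u)$ and $\Psi(\cdot,0,u)$ differ by a function with gradient $Jt$ at $p$. Their directional derivatives at $p$ differ by this linear form, so their subdifferentials are translates. By (2),
$$
\mathcal Z(p,t,u)=\mathcal Z(p,0,u)+Jt\qquad(t\in B_2,\ u\in B_3).
$$

For each $u\in B_3$ choose an extreme point $z_u$ of $\mathcal Z(p,0,u)$. Then
$$
G(z_u+Jt,\,t,\,u)=p\cdot(z_u+Jt)-c(p,u)-b(p)\cdot t,
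$$
which is affine in $t$. So the $m$-dimensional subspace
$$D=\{(Jt,t,0):t\in E_2\},$$
which does not depend on $u$, lies in $F_{(z_u,0,u)}\cap K$. By (3), the two spaces are equal.

Take $x=(z_0,0,0)$ and $N=\operatorname{int}B_1\times B_2\times B_3$. For $y=(z,t,u)\in N$, take $y'=(z_u,0,u)$. ∎

This yields a lower bound whose hypotheses involve only the target. Call $v\in E$ a *level direction* at $x$ if $\Gamma(P_{x+sv})=\Gamma(P_x)$ for all small $|s|$.

**Corollary 7.** Let $(P_x)_{x\in\Omega}$ be a family and $K\subseteq E$ a subspace. Suppose there are linear forms $\lambda_x$ on $K$, for $x\in\Omega$, such that:

(i) $\lambda_x=\lambda_y$ whenever $x-y\in K$;

(ii) $\lambda_x(v)=0$ for every level direction $v\in K$ at $x$;

(iii) for every nonempty open $N\subseteq\Omega$, we have $\bigcap_{y\in N}\ker\lambda_y=0$.

Then $\operatorname{elic}(\Gamma)\ge\dim K$. If, in addition, every level direction lies in $K$, then $\operatorname{elic}(\Gamma)\ge\dim E$.

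*Proof.* Let an admissible loss of dimension $k$ indirectly elicit $\Gamma$. Take $G$ and $\Omega_0$ from Lemma 4, and apply Theorem 6 on $\Omega_0$.

Let $v\in D$ and $y\in N$. By Lemma 4(a), $v$ is a level direction at $y'$, so $\lambda_y(v)=\lambda_{y'}(v)=0$. By (iii), $F_x\cap K=D=0$. Hence
$$\dim E-k\le\dim F_x\le\dim E-\dim K .$$
Under the additional hypothesis, $F_x\subseteq K$ by Lemma 4(a). Then $F_x=0$, and $k\ge\dim E$. ∎

## 4. Proof of Theorem 1

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The functions $\phi(v-j)$, $j=1,\dots,n$, are linearly independent on every open interval. Indeed, dividing $\sum_j\sigma_j\phi(v-j)$ by $\phi(v)$ gives $\sum_j\sigma_je^{-j^2/2}e^{jv}$, a polynomial in $e^v$.

**(a)** Fix $n\ge2$. Let $Q_{j,e}$ be the normal law on $\mathbb R^2$ with mean $(j,e)$ and identity covariance. Consider
$$
P_{w,r}=\sum_{j=1}^n\big[(w_j-r_j)\,Q_{j,0}+r_j\,Q_{j,1}\big],
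\qquad \sum_jw_j=1,\quad 0<r_j<w_j .
$$
After a choice of origin, this is a family in $\mathcal G_2$ of dimension $2n-1$. Let $K=\{(0,\sigma):\sigma\in\mathbb R^n\}$ be the space of directions that leave $w$ fixed.

The law of $X$ depends only on $w$. Put $h_j(v)=1-\Phi(v-j)$. The $\beta$-quantile $v(w)$ of $X$ is the unique solution of
$$\sum_jw_jh_j(v)=1-\beta .$$
It is continuous in $w$. It increases strictly when mass moves from $w_1$ to $w_2$, because $h_2>h_1$. So the values of $v(w)$ on any nonempty open set of parameters contain an open interval.

The law of $Y$ given $X\ge v(w)$ is
$$
H_\pi=(1-\pi)\,\mathcal N(0,1)+\pi\,\mathcal N(1,1),
\qquad
\pi=\frac1{1-\beta}\sum_jr_jh_j(v(w)).
$$
At every point, the distribution function of $H_\pi$ is strictly decreasing in $\pi$. So every quantile of $H_\pi$ is strictly increasing in $\pi$. Each of CoVaR, CoES and MES is therefore a strictly increasing function of $\pi$.

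It follows that a level direction $(0,\sigma)\in K$ must annihilate
$$
\lambda_{w,r}(\sigma)=\sum_j\sigma_jh_j(v(w)).
$$
These forms depend only on $w$, so conditions (i) and (ii) of Corollary 7 hold.

Suppose $\sigma$ annihilates them on a nonempty open set of parameters. Then $\sum_j\sigma_jh_j(v)=0$ on an open interval. Differentiation gives $\sum_j\sigma_j\phi(v-j)=0$ there, so $\sigma=0$. This is condition (iii).

Thus each of the three functionals has complexity at least $\dim K=n$. Since $n$ is arbitrary, the complexity is infinite.

**(b)** We treat $\Gamma_q=\mathbb E(\mathbb EY-Y)_+^q$ for every integer $q\ge1$. The mean absolute deviation is $2\Gamma_1$, and the semivariance is $\Gamma_2$.

Fix $n\ge3$ and take $P_w=\sum_{j=1}^nw_j\mathcal N(j,1)$ on the open simplex. Its mean is $\mu(w)=\sum_jjw_j$, and
$$
\Gamma_q(P_w)=\sum_jw_jf(\mu(w)-j),\qquad f(t)=\int(t-y)_+^q\,\phi(y)\,dy .
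$$

Let $K=\{\sigma:\sum_j\sigma_j=\sum_jj\sigma_j=0\}$, which has dimension $n-2$. Along $K$ the mean is fixed, and $\Gamma_q$ is affine with linear part
$$\lambda_w(\sigma)=\sum_j\sigma_jf(\mu(w)-j).$$
This gives (i) and (ii). The mean covers an open interval on every nonempty open set, and $f^{(q+1)}=q!\,\phi$. So (iii) follows as in part (a). Hence $\operatorname{elic}(\Gamma_q)\ge n-2$ for every $n$. ∎

**Remark.** Adrian and Brunnermeier [AB16] originally conditioned on $X=v$ rather than $X\ge v$. In the family of part (a), this gives $H_\pi$ with
$$\pi=\frac{\sum_jr_j\phi(v-j)}{\sum_jw_j\phi(v-j)}.$$
The same proof, with $\lambda_{w,r}(\sigma)=\sum_j\sigma_j\phi(v(w)-j)$, shows that this version of CoVaR also has infinite complexity.

## 5. Proof of Theorem 2

### 5.1 Lower bound

Let $E=\mathbb R^{d\times(d+1)}$. Choose laws in $\mathcal P$ whose moment matrices are the vertices of a full-dimensional simplex in $E$. Their positive mixtures form a family $(P_M)_{M\in\Omega}$ in which $P_M$ has moment matrix $M$.

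Let an admissible loss of dimension $k$ indirectly elicit $\theta$, and take $G$ and $\Omega_0$ from Lemma 4. Put $\xi(M)=(\theta(P_M),-1)\in\mathbb R^{d+1}$, so that $M\xi(M)=0$. If $\Delta\in F_M$, then Lemma 4(a) gives $(M+s\Delta)\xi(M)=0$ for small $|s|$. Therefore
$$
\Delta\,\xi(M)=0\qquad\text{for all }\Delta\in F_M.\tag{5}
$$

For $0\le j\le d$, let $K_j$ be the space of matrices whose last $d-j$ rows vanish. Thus $K_d=E$ and $K_0=0$.

**Claim.** Let $1\le j\le d$. If $\dim(F_M\cap K_j)\ge\nu$ on a nonempty open convex set $O\subseteq\Omega$, then $\dim(F_M\cap K_{j-1})\ge\nu-j$ on a nonempty open convex subset of $O$.

*Proof.* Among the nonempty open convex subsets of $O$, choose one on which $\min_M\dim(F_M\cap K_j)$ is largest, and rename it $O$. Call this minimum $m$. Then $m\ge\nu$, and the minimum is also $m$ on every open ball in $O$. We may assume $m>j$, since otherwise the claim is trivial.

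Apply Theorem 6 with $K=K_j$ on an arbitrary open ball in $O$. It gives a point $M$ in that ball, the $m$-dimensional space $D=F_M\cap K_j$, and an open set $N$. Let
$$U=\bigcap_{\Delta\in D}\ker\Delta\ \subseteq\ \mathbb R^{d+1}.$$

For $y\in N$, let $u$ be the matrix of its last $d-j$ rows. The point $y'$ of Theorem 6 has the same last $d-j$ rows, so $u\,\xi(y')=0$. By (5), $\xi(y')\in U$. Hence $U\cap\ker u\ne0$ for all $u$ in a nonempty open set of $(d-j)\times(d+1)$ matrices. For $j=d$, this just says $U\neq0$.

If $\dim U\le d-j$, the matrices $u$ that are injective on $U$ would be dense. So $\dim U\ge d-j+1$, that is, $\dim U^\perp\le j$.

Every row of every $\Delta\in D$ lies in $U^\perp$. The map that sends $\Delta\in D$ to its $j$th row therefore has rank at most $j$. Its kernel is $D\cap K_{j-1}$, so
$$\dim(D\cap K_{j-1})\ge m-j .$$
Moreover, $G$ is affine on $(M+D)\cap O$, by Lemma 5 applied on $O$.

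The ball was arbitrary. So for a dense set of $M\in O$ there is an $(m-j)$-dimensional subspace $D_M\subseteq K_{j-1}$ such that $G$ is affine on $(M+D_M)\cap O$.

Given any $M\in O$, take such points $M_i\to M$. By compactness of the Grassmannian, we may assume $D_{M_i}\to D'\subseteq K_{j-1}$. For large $i$, the balls of some fixed radius about $M_i$ lie in $O$. By continuity, $G$ is affine on a neighbourhood of $M$ in $M+D'$. Thus $\dim(F_M\cap K_{j-1})\ge m-j\ge\nu-j$. ∎

By Lemma 4, $\dim(F_M\cap K_d)\ge d(d+1)-k$ on $\Omega_0$. Apply the claim for $j=d,d-1,\dots,1$. Since $K_0=0$, we obtain
$$
0\ \ge\ d(d+1)-k-\sum_{j=1}^dj\ =\ \frac{d(d+1)}2-k .
$$

### 5.2 Upper bound

We use the loss of the orthogonal Procrustes problem [S66]. The reports are the skew-symmetric $(d+1)\times(d+1)$ matrices $W$, which form a vector space of dimension $d(d+1)/2$.

The Cayley transform $R(W)=(I-W)(I+W)^{-1}$ is a homeomorphism from this space onto the set of matrices in $SO(d+1)$ without eigenvalue $-1$. Let $Q(W)$ consist of the first $d$ rows of $R(W)$. These rows determine the last one, so $W\mapsto Q(W)$ is injective. With $\omega=(x^\top,y)^\top$, define
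$$
L(W;z,x,y)=-z^\top Q(W)\,\omega,\qquad\text{so that}\qquad \bar L(W,P)=-\operatorname{tr}\big(Q(W)^\top M(P)\big).
$$

**The minimizer.** The matrix $M=M(P)$ has rank $d$. So $M=SQ_*$, where $S=(MM^\top)^{1/2}$ is positive definite and $Q_*Q_*^\top=I_d$. For every $Q$ with $QQ^\top=I_d$,
$$
\operatorname{tr}S-\operatorname{tr}(Q^\top M)=\tfrac12\operatorname{tr}\big((Q-Q_*)^\top S\,(Q-Q_*)\big).
$$
Thus $Q_*$ is the unique minimizer of $-\operatorname{tr}(Q^\top M)$ among all such $Q$.

We check that $Q_*$ has the form $Q(W)$. Complete $Q_*$ by a last row to $R_*\in SO(d+1)$. Since $\det R_*=1$, its eigenspace for $-1$ has even dimension. If that eigenspace were nonzero, it would contain a nonzero vector $(v,0)$ with last coordinate zero. Then $Q_*(v,0)=-v$, so $Av=-Sv$ and $v^\top Av<0$. This contradicts the positive definiteness of $A+A^\top$.

So $R_*=R(W_*)$ for a unique $W_*$, which is the unique minimizer $T(P)$. It determines $\theta$, because $\ker Q_*=\ker M$ is spanned by $(\theta,-1)$. The loss is smooth and $W_*$ is continuous in $M$, so (S) and (C) hold.

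**Identifiability.** Write $Q=Q(W)$, and let $r^\top$ be the last row of $R(W)$. Let $V(W;z,x,y)$ consist of the $d$ entries of $z\omega^\top r$ and the $d(d-1)/2$ entries above the diagonal of $z\omega^\top Q^\top-Q\omega z^\top$. This makes $d(d+1)/2$ entries in all.

Since $Q^\top Q+rr^\top=I$, we have $\bar V(W,P)=0$ exactly when $M(P)=S'Q$ for a symmetric matrix $S'$. This holds if $W=T(P)$.

Conversely, let $W=T(P_0)$ for some $P_0\in\mathcal P$, so that $M(P_0)=S_0Q$ with $S_0$ positive definite. Suppose $M(P)=S'Q$ with $S'$ symmetric. Every mixture of $P_0$ and $P$ has a moment matrix of rank $d$. Hence the symmetric matrices $(1-\rho)S_0+\rho S'$, $0\le\rho\le1$, are all nonsingular. It follows that $S'$ is positive definite, and so $T(P)=W$. Thus (I) holds. ∎

## 6. Proof of Theorem 3

The loss $\sum_{j=1}^n(a_j^2-2a_jy^j)$ elicits the first $n$ raw moments and satisfies all four admissibility conditions. This gives the upper bounds.

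For the lower bounds, choose $n+1$ laws with affinely independent moment vectors. Their positive mixtures form a family parametrized by the raw moments $x=(x_1,\dots,x_n)$ in an open simplex of $E=\mathbb R^n$. The $n$th central moment is
$$
\mu_n(x)=(1-n)(-x_1)^n+\sum_{j=2}^n\binom nj(-x_1)^{n-j}x_j .
$$
Put $K=\{v:v_1=0\}$ and
$$\lambda_x(v)=\sum_{j=2}^n\binom nj(-x_1)^{n-j}v_j .$$

These forms depend only on $x_1$, which gives condition (i) of Corollary 7. A polynomial in $x_1$ that vanishes on an open interval is zero, which gives (iii). It remains to show that every level direction $v$ at $x$ satisfies $v_1=0$ and $\lambda_x(v)=0$. The two polynomial computations that follow are from [FK15, Proposition 5] and [J26], respectively.

*Central moments.* The coefficient of $s^n$ in $\mu_n(x+sv)$ is $(1-n)(-v_1)^n$, so a level direction has $v_1=0$. Then $\mu_n(x+sv)=\mu_n(x)+s\lambda_x(v)$, so $\lambda_x(v)=0$.

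*Kurtosis.* Along a level direction,
$$\mu_4(x+sv)=\kappa\,\mu_2(x+sv)^2$$
as polynomials in $s$, where $\kappa>0$ is the kurtosis at $x$. The coefficients of $s^4$ give $-3v_1^4=\kappa v_1^4$, so $v_1=0$. Both $\mu_2$ and $\mu_4$ are then affine in $s$, and the coefficients of $s^2$ give $v_2=0$. So $\mu_2$ is constant along the line. Hence $\mu_4$ is constant too, and $\lambda_x(v)=0$.

In both cases, the last part of Corollary 7 gives complexity at least $\dim E=n$. ∎
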